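# The Lyapunov law of entropy production for open quantum systems with one degree of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a driven nonlinear oscillator coupled to a high temperature environment produces von Neumann entropy at the rate given by its classical Lyapunov exponent. To leading order in $\log(1/\hbar)$ we obtain the whole entropy curve: a plateau, linear growth and saturation. The result holds for mixed phase spaces, beyond the Ehrenfest time, and for every diffusion coefficient $D=\hbar^\alpha$ with $0<\alpha<2$. The exponent 2 is sharp. The times at which the linear regime begins and ends are found explicitly.

---

A quantum system monitored by its environment loses purity, and one expects a stronger coupling to make the loss faster. Zurek and Paz conjectured that classically chaotic systems are an exception [1]. After a transient, their entropy should grow at a rate set by the Lyapunov exponents alone. Monteoliva and Paz found numerical evidence for this in a driven double well [2]. They also observed that the transient has a duration linear in the initial entropy and logarithmic in the coupling.

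Later support has been of two kinds. For nonlinear systems there are simulations and semiclassical approximations [3], a treatment of the baker's map [4], an upper bound in terms of dynamical entropy [5], and bounds on relaxation times of noisy maps [6]. For quadratic Hamiltonians, linear entropy growth is a theorem [7]. Separately, quantum and classical diffusive evolutions have been proved to stay close when $D\gg\hbar^{4/3}$ [8,9], and they can differ below that threshold [10]. These correspondence theorems do not compute the entropy. We know of no proof of the conjecture for a smooth nonlinear Hamiltonian.

In this letter we prove it for one degree of freedom, for a class of systems containing the double well of [2]. We assume neither ergodicity nor uniform hyperbolicity. The law holds until the entropy saturates. It also holds for $\hbar^2\ll D\ll\hbar^{4/3}$, where the quantum state need not follow the classical distribution.

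We study the frictionless master equation
$$\dot\rho={\cal L}\rho=-\frac i\hbar[H,\rho]-\frac D{\hbar^2}[x,[x,\rho]],\qquad H=\frac{p^2}2+V(x,t),\tag{1}$$
in units where the driving period is 1. Two kinds of potential are allowed:

- (a) a polynomial in $x$ of even degree at least 4, with constant positive leading coefficient and smooth periodic lower coefficients;
- (b) the kicked particle on the line, $V=k\cos x\sum_n\delta(t-n)$.

In case (a) every bounded subset of phase space lies in a compact set $\Omega$ invariant under the period map [11]. In case (b) the period map descends to the standard map of the torus. In both cases the Lyapunov exponent $\lambda(z)\ge0$ exists for almost every $z=(x,p)$ [12].

The initial state $\rho_0$ has a Gaussian Wigner function with centre $z$ and variance $\sigma^2\ge\hbar/2$ in each coordinate. We write
$$S(\rho)=-{\rm tr}\,\rho\log\rho,\qquad L=\log(1/\hbar),\qquad \varepsilon=\sqrt D,\qquad \sigma_*=\max(\sigma,\varepsilon).$$

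The heuristic picture of [1] suggests what to expect. The state is stretched to a length $\sigma_*e^{\lambda t}$, while diffusion keeps its width from falling below $\varepsilon$. If the entropy counts the Planck cells in this strip, it should equal
$$S_*(t)=\min\Big\{L,\ \log\frac{\sigma_*^2}\hbar+\Big[\lambda(z)t-\log\frac{\sigma_*}\varepsilon\Big]_+\Big\},\tag{2}$$
where $[u]_+=\max(u,0)$. The picture ignores the folding of the strip onto itself, interference between folds, and passages near regular islands. We show that for typical $z$ none of these changes the leading order.

**Theorem.** *Let $D=\hbar^{\alpha+o(1)}$ and $\sigma^2=\hbar^{\beta+o(1)}$, with $0<\alpha<2$ and $0<\beta\le1$. Fix $\tau,\eta>0$ and a bounded set of centres $z$, and put $t=\tau L$. Outside a set of centres whose area tends to zero as $\hbar\to0$,*
$$|S(\rho_t)-S_*(t)|\le\eta L,$$
*and the eigenvalues of $\rho_t$ between $e^{-S_*-\eta L}$ and $e^{-S_*+\eta L}$ have total weight at least $1-\eta$.*

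The lower bound rests on the following idea. A displacement of the state at an intermediate time splits into an unstable and a stable part. The first is equivalent to a much smaller displacement at the start, and the second to a much smaller one at the end. The state is smooth at both ends, so a large amount of extra noise can be inserted in the middle without changing the outcome. Such noise forces a large entropy.

This is a quantum form of the shadowing argument of hyperbolic dynamics. Trading perturbations for noise is familiar from stochastic analysis [13], and propagating in both time directions from the study of eigenfunction entropy [14]. The upper bound adapts the counting behind Ruelle's inequality [15].

We begin with some general facts. Equation (1) is the average of the unitary evolutions under an extra force $\dot b$, where $b$ is a Brownian motion of variance $2Dt$. It therefore never decreases $S$ and never increases the trace norm or the operator norm.

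The moment $\langle x^2+p^2\rangle$ grows at most polynomially in $t$. For bounded forces this is immediate. In case (a) it follows from $d\langle H\rangle/dt=D+\langle\partial_tV\rangle$ and $|\partial_tV|\le C(V+C)^{1-1/\deg V}$. Since Gaussian states maximize entropy at fixed second moments,
$$S(\rho_t)\le L+O(\log L).$$

We write $A\approx B$ when $\|A-B\|_1=o(1)$. For states with $\langle x^2+p^2\rangle\le\hbar^{-C}$, Winter's continuity bound [16] shows that $A\approx B$ implies $S(A)-S(B)=o(L)$. Every state whose entropy we compare satisfies this energy bound.

We treat case (a) first. Multiply $V$ by a smooth, compactly supported cutoff in $x$ that equals 1 on a neighbourhood of all orbits from $\Omega$. The cutoff is removed at the end. Take a small $\kappa>0$, to be sent to zero after $\hbar$, and set
$$\ell=\hbar^\kappa,\qquad s=\lfloor\kappa^2L\rfloor,\qquad \mu=\hbar^{\kappa^3},\qquad t_j=2+js\quad(0\le j\le J).\tag{3}$$
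Here $\ell$ is a cell size, $s$ is the length of a time block, and $\mu$ is a tolerance. We choose $J$ with $|t_J-t|\le s$.

Constants $C$ in exponents may depend on $V$, $\Omega$ and $\tau$, but never on $\kappa$. Prefactors may depend on $\kappa$. In particular $\mu^{-J}\le\ell^{-C}$. We take $\kappa$ so small that, for each of the finitely many $C$ that occur, $e^{Cs}\mu^{-C}\le\ell^{-1/4}$ and the products of $\ell^{-C}$ with $\sigma_*$, $\hbar^{1/2}$ and $\hbar/\varepsilon$ vanish as powers of $\hbar$. The last requirement is where $\alpha<2$ enters.

Let $\omega(v,z)=v_px-v_xp$. The displacement by $v$ is $T_v=e^{i\omega(v,\hat z)/\hbar}$, and its generator on operators is $\delta_vA=(i/\hbar)[\omega(v,\hat z),A]$. Put $\|\nabla A\|=\|\delta_xA\|_1+\|\delta_pA\|_1$. Let $N_r$ be the average of $A\mapsto T_vAT_v^\dagger$ over a Gaussian $v$ of variance $r^2$ in each coordinate. It commutes with $\delta_v$, and for any state $\rho$
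$$\|N_rA-A\|_1\le Cr\|\nabla A\|,\qquad \|\nabla N_rA\|\le\frac Cr\|A\|_1,\qquad N_r\rho\le\frac\hbar{r^2}.\tag{4}$$
The last bound follows from $\int T_v\rho T_v^\dagger\,dv=2\pi\hbar$. We also use
$$\frac i\hbar[e^{ik\cdot\hat z},A]=i|k|\int_0^1e^{i\theta k\cdot\hat z}\,(\delta_{e(k)}A)\,e^{i(1-\theta)k\cdot\hat z}\,d\theta,\tag{5}$$
where $e(k)$ is the unit vector with $\omega(e(k),z)=k\cdot z/|k|$.

Although the noise acts only on momentum, it smooths the state in both directions. A classical counterpart of the next estimate is in [9].

**Lemma 1.** *For $2\le t\le CL$ we have $\|\nabla\rho_t\|\le C\sqrt L/\varepsilon$. Also $\|\nabla\rho_{t_0}\|\le C\sqrt L/\sigma_*$.*

*Proof.* The commutators with the generator are $[\delta_p,{\cal L}]=-\delta_x$ and $[\delta_x,{\cal L}]A=(i/\hbar)[V',A]$. By (5), the latter has trace norm at most $C\|\delta_pA\|_1$. Gronwall's inequality gives $\|\nabla\rho_t\|\le Ce^{Ct}/\sigma$.

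Let $\Phi_{t,u}$ be the propagator of (1), and let $q$ be a cubic with $q=\dot q=0$ at time $t-h$. Differentiating $\Phi_{t,u}(q\delta_x+\dot q\delta_p)\rho_u$ in $u$ gives
$$(q(t)\delta_x+\dot q(t)\delta_p)\rho_t=\int_{t-h}^t\Phi_{t,u}\Big(\ddot q\,\delta_p\rho_u+q\,\frac i\hbar[V',\rho_u]\Big)du.$$
The first term is the linear response to the force $\ddot q$. By the Cameron–Martin formula it is the noise average of the unitarily evolved state with weight $(2D)^{-1}\int\ddot q\,db$. Its trace norm is thus at most $\|\ddot q\|_{L^2}/\sqrt{2D}$.

With $q(t)=0$ and $\dot q(t)=1$ we obtain
$$\|\delta_p\rho_t\|_1\le\frac C{\varepsilon\sqrt h}+Ch^2\sup_{t-h\le u\le t}\|\delta_p\rho_u\|_1.$$
Take $h=1/L$ and iterate $\lfloor L\rfloor$ times, ending with the Gronwall bound. This gives $\|\delta_p\rho_t\|_1\le C\sqrt L/\varepsilon$ for $t\ge1$. The choice $h=1$, $q(t)=1$, $\dot q(t)=0$ then bounds $\delta_x\rho_t$ for $t\ge2$. The second claim combines this with the Gronwall bound at time 2. ∎

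We use semiclassical analysis only within single blocks. Call a noise path *tame* if $b$ varies by at most $\varepsilon/\mu$ in each block and in $[0,2]$. The other paths have probability $o(1)$, and we discard them.

Let $U$ and $F$ be the quantum propagator and the classical flow of a tame path over all or part of a block. Let $U_0$ and $f^u$ be their noise-free versions, and write $M_u(y)=Df^u(y)$ and $M(y)=M_s(y)$. By Gronwall's inequality, the derivatives of $F$ of order $n\ge1$ are $O(e^{C_ns})$. The difference $F-f^u$ and its first derivative are $O(\varepsilon\mu^{-1}e^{Cs})$, which is less than $\ell$.

Consider symbols whose derivatives of each order $n\ge1$ are $O(\ell^{-C_n})$. The composition, Calderón–Vaillancourt and Egorov theorems for the Weyl quantization $a^w$ [17] give, in operator norm,
$$a^wg^w=(ag)^w+O(\hbar\ell^{-C}),\qquad U^\dagger a^wU=(a\circ F)^w+O(\hbar^2\ell^{-C}).\tag{6}$$
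If $a$ and $g$ have disjoint supports, then $a^wg^w=O(\hbar^2\ell^{-C})$. Moreover, ${\rm tr}\,a^w\rho$ is the Husimi average of $a$, up to $O(\hbar\ell^{-C})$. These estimates involve only a fixed number of derivatives. The noise adds nothing to the Egorov remainder, because its Hamiltonian is linear.

Choose a real $\chi\in C_c^\infty$ with $\sum_{n\in\mathbb Z^2}\chi(z-n)^2=1$. For $y\in\ell\mathbb Z^2$ put $\chi_y(z)=\chi((z-y)/\ell)$ and $K_y=(1-\sqrt\hbar)\chi_y^w$. We use the $O(\ell^{-2})$ *cells* $y$ within distance 1 of $\Omega$. By (6) and the Husimi comparison, $\sum K_y^2\le1$ over any set of at most $\ell^{-3}$ lattice points. The Cauchy–Schwarz inequality then gives, for every trace class $A$,
$$\sum_y\|K_yAK_y\|_1\le\|A\|_1.\tag{7}$$
By (5), $\|[K_y,A]\|_1\le C\hbar\ell^{-1}\|\nabla A\|$. So for a state $A$ and a set ${\cal G}$ of cells,
$$\Big\|A-\sum_{\cal G}K_yAK_y\Big\|_1\le\hbar\ell^{-C}\|\nabla A\|+\Big(1-\sum_{\cal G}{\rm tr}\,K_y^2A\Big)^{1/2}.\tag{8}$$

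The next lemma controls the nonlinearity inside a cell.

**Lemma 2.** *Let $g_y$ have derivatives of each order $n\ge1$ bounded by $C_ne^{C_ns}$, and let $|\nabla g_y(y)|\le C\ell e^{Cs}$. Then, with error in trace norm,*
$$\frac i\hbar[g_y^w,K_yAK_y]=K_y{\cal R}_y(A)K_y+O(\ell^{-C})\|A\|_1,$$
$${\cal R}_y(A)=\int d\nu(k)\,c_y(k)\int_0^1e^{i\theta k\cdot\hat z}(\delta_{e(k)}A)e^{i(1-\theta)k\cdot\hat z}\,d\theta.$$
*Here $|c_y|\le1$, the positive measure $\nu$ is independent of $y$, and $\int(1+\ell|k|)\,d\nu\le\ell^{1/2}$.*

*Proof.* Let $\tilde\chi_y$ be a cutoff of scale $\ell$ equal to 1 on the support of $\chi_y$. Put $R_y=\tilde\chi_y\,(g_y-g_y(y))$. By (6), $g_y^wK_y=K_y(g_y(y)+R_y^w)+O(\hbar\ell^{-C})$, and likewise in the opposite order. Hence ${\cal R}_y(A)=(i/\hbar)[R_y^w,A]$ satisfies the first formula.

Derivatives of $R_y$ of order $n\le6$ are $O(\ell^{2-n}e^{Cs})$. Its Fourier transform is therefore bounded by $C\ell^4e^{Cs}(1+\ell|k|)^{-6}$. Take $d\nu$ to be this bound times $|k|\,dk$, and apply (5). ∎

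For $|v|\le1$, the function $\omega(M(y)v,F(z))-\omega(v,z)$ meets the hypotheses of Lemma 2, because $M(y)$ is symplectic. Together with (6), this shows how a displacement crosses a block:
$$\delta_{M(y)v}\big(UK_yAK_yU^\dagger\big)=UK_y\big(\delta_vA+{\cal R}_y(A)\big)K_yU^\dagger+O(\ell^{-C})\|A\|_1.\tag{9}$$

Now imagine measuring the cell, with Kraus operators $K_y$, at the times $t_0,\dots,t_{J-1}$. This defines a subprobability $P_z$ on records ${\bf y}=(y_0,\dots,y_{J-1})$. With $\lambda=\lambda(z)$, call a record *regular* if the following hold for every $j$.

- (R1) The cell $y_j$ is within $\ell$ of $\Omega$. For $0\le u\le s$ we have $\|M_u(y_j)\|\le\mu^{-1}e^{\lambda s}$, and $|M_u(y_j)e|\le\mu^{-1}$ for some unit vector $e=e(y_j)$.
- (R2) If $\lambda\ge2\kappa$ and $j\ge1$, every unit vector can be written as $M(y_{j-1})v^-+M(y_j)^{-1}v^+$ with $|v^\pm|\le\mu^{-1}e^{-\lambda s}$.

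**Lemma 3.** *Outside a set of $z\in\Omega$ of area $o(1)$, the regular records have probability $1-o(1)$. For such $z$ the measured state, summed over records, is $\approx\rho_{t_j}$ at every step.*

*Proof.* Give $(z,{\bf y})$ the measure $dz\,P_z$, and let $\zeta_j$ be uniform in the square of side $\ell$ centred at $y_j$. The initial states satisfy $\int\rho_0\,dz=2\pi\hbar$. No step increases the operator norm, and ${\rm tr}\,K_y^2\le\ell^2/2\pi\hbar$. Hence $\zeta_j$ has density at most 1.

Gronwall's inequality for the Heisenberg equations shows that the Husimi function of $\rho_{t_0}$ has second moment $O(\sigma_*^2)$ about $f^2(z)$. So, up to measure $o(1)$, a cell $y_0$ is recorded within $C\ell$ of $f^2(z)$.

Suppose $y_j$ has been recorded and $\zeta_j\in\Omega$. By (6), $(1-\sum K_y^2)UK_{y_j}=O(\hbar^{1/2})$. Also $K_yUK_{y_j}=O(\hbar^2\ell^{-C})$ unless $|y-f^s(y_j)|\le C\ell e^{Cs}$. Sum over the cells. Up to measure $o(1)$, a next cell is recorded and $|\zeta_{j+1}-f^s(\zeta_j)|\le C\ell e^{Cs}$.

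Suppose two random points in a bounded region have bounded densities and their distance tends to zero in measure. By Lusin's theorem, so does the difference of the values of any measurable function at them. Apply this to the invariant functions $1_\Omega$ and $\lambda1_\Omega$. The number of blocks is bounded, so induction gives $\zeta_j\in\Omega$ and $|\lambda(\zeta_j)-\lambda(z)|<\kappa/4$ for all $j$, up to measure $o(1)$.

Oseledets' theorem [12] provides an almost everywhere finite $B(\zeta)$ such that $\|Df^u(\zeta)\|\le B(\zeta)e^{(\lambda(\zeta)+\kappa/4)u}$ for $u\ge0$. If $\lambda(\zeta)>0$, it also splits each unit vector as $v^{\rm un}+v^{\rm st}$, with
$$|Df^{-u}(\zeta)v^{\rm un}|,\ |Df^u(\zeta)v^{\rm st}|\le B(\zeta)e^{-(\lambda(\zeta)-\kappa/4)u}.$$
The density bound gives $B(\zeta_j)\le\mu^{-1/4}$ up to measure $o(1)$.

Since $\mu^{-1}\ge e^{\kappa s}$, the inequalities in (R1) and (R2) hold with room to spare when $y_j$ and $y_{j-1}$ are replaced by $\zeta_j$ and $f^{-s}(\zeta_j)$. Undoing this replacement changes the matrices by $O(\ell e^{Cs})$. The resulting error in (R2) can be absorbed into $v^+$. Markov's inequality in $z$ proves the first claim. The second follows by induction from (8) and Lemma 1. ∎

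From now on $z$ is a centre for which Lemma 3 holds, and all estimates are uniform in $z$. We first prove the lower bound, in the form
$$\rho_{t_J}\approx X\quad\text{for some }X\text{ with }0\le X\le\ell^{-C}e^{-S_*(t)}.\tag{10}$$
By (4) and Lemma 1, $\rho_{t_0}\approx N_{\mu\sigma_*}\rho_{t_0}\le\hbar/(\mu\sigma_*)^2$. This gives (10) if $\lambda<2\kappa$ or $\lambda Js\le\log(\sigma_*/\varepsilon)$. Assume that neither holds.

To absorb the terms ${\cal R}_y$ we enlarge the class of evolutions. A *twist* is a map $A\mapsto e^{ik\cdot\hat z}Ae^{-ik'\cdot\hat z}$, and its size is $|k-k'|$. Twists preserve the trace norm. They compose up to a phase, with subadditive size. The commutator of $\delta_v$ with a twist is that twist times a scalar of modulus at most $|v|\,|k-k'|$.

Fix a tame path, with block propagators $U^{(j)}$. For twists $Q=(Q_0,\dots,Q_{J-1})$ of total size $|Q|$, define
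$$\Psi_j(A)=U^{(j)}K_{y_j}Q_j(A)K_{y_j}U^{(j)\dagger},\qquad X({\bf y},Q)=N_{\mu\varepsilon}\Psi_{J-1}\cdots\Psi_0\,\rho_{t_0}.$$
Let $X_j^v$ be the same expression with $\delta_v$ inserted just before $\Psi_j$ acts, or just before $N_{\mu\varepsilon}$ if $j=J$. The sensitivity of the outcome to a displacement at time $t_j$ is measured by
$$\Gamma_j=\sup_Q\frac1{1+\ell|Q|}\sum_{{\bf y}\ \rm regular}\big(\|X_j^{e_x}\|_1+\|X_j^{e_p}\|_1\big).$$
By (4), (7) and Lemma 1, $\Gamma_0\le C\sqrt L/\sigma_*$ and $\Gamma_J\le C/(\mu\varepsilon)$.

Apply (9) in block $j$, with $v$ a basis vector, and commute the derivatives past $Q_j$. The term ${\cal R}_y$ becomes an integral, against $\nu$, of expressions $X_j^{e(k)}$ with one extra twist of size $|k|$. The remaining terms contain no derivative. By (7) and the bound on the number of cells, they sum to at most $\ell^{-C}(1+|Q|)$. By linearity, for any vectors $v=v({\bf y})$ with $|v|\le1$,
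$$\sum_{{\bf y}\ \rm regular}\big\|X_{j+1}^{M(y_j)v}-X_j^v\big\|_1\le(1+\ell|Q|)\big(C\ell^{1/2}\Gamma_j+\ell^{-C}\big).\tag{11}$$
In particular every $\Gamma_j$ is finite.

For $0<j<J$, split $e_x$ and $e_p$ according to (R2). Use (11) to move the part $M(y_{j-1})v^-$ back one block and the part $M(y_j)^{-1}v^+$ forward one block. The forward move produces an error $C\ell^{1/4}\Gamma_j$, which we absorb on the left. The result is
$$\Gamma_j\le\gamma(\Gamma_{j-1}+\Gamma_{j+1})+\ell^{-C},\qquad\gamma=C\mu^{-1}e^{-\lambda s}.\tag{12}$$
Since $\lambda\ge2\kappa$, we have $\gamma\to0$. For $\gamma\le1/4$ the sequence
$$(2\gamma)^j\Gamma_0+(2\gamma)^{J-j}\Gamma_J+2\ell^{-C}$$
is a supersolution of (12), so it bounds $\Gamma_j$ by the maximum principle. Using $\mu^{-J}\le\ell^{-C}$, we find
$$\Gamma_m\le\ell^{-C}\Big(\frac{e^{-\lambda ms}}{\sigma_*}+\frac{e^{-\lambda(J-m)s}}\varepsilon+1\Big).$$
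The first two terms balance at a point of $[0,J/2]$. For the nearest integer $m$,
$$\Gamma_m\le\bar\Gamma:=\ell^{-C}\big(\min\{1,\sigma_*\varepsilon e^{\lambda t}\}\big)^{-1/2}.$$

A displacement $A\mapsto T_vAT_v^\dagger$ is a twist of size zero. Inserting it at time $t_m$ therefore changes $\sum_{\rm regular}X({\bf y},{\rm id})$ by at most $|v|\bar\Gamma$ in trace norm. Inserting $N_r$ with $r=\mu/\bar\Gamma$ changes it by $O(\mu)$.

Before this insertion, the noise average of the sum is $\approx N_{\mu\varepsilon}\rho_{t_J}\approx\rho_{t_J}$, by Lemmas 3 and 1. After it, the sum is positive and is dominated by the sum over all records. That sum is at most $\hbar/r^2$, by (4) and because the later steps do not increase the operator norm. As $\hbar/r^2\le\ell^{-C}e^{-S_*(t)}$, this proves (10).

We turn to the upper bound. Define smoothness scales by
$$r_0=\mu\sigma_*,\qquad r_{j+1}=\max\{\mu\varepsilon,\ \mu^2e^{-\lambda s}r_j\}.$$
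We claim that $\rho_{t_j}\approx N_{r_j}\rho_{t_j}$. Lemma 1 gives this for $j=0$ and whenever $r_j=\mu\varepsilon$.

Suppose it holds at step $j$. Put $A=N_{r_j}\rho_{t_j}$, so that $\|\nabla A\|\le C/r_j$. Let ${\cal G}$ be the set of cells satisfying (R1). By Lemma 3 and (8),
$$\rho_{t_j}\approx\sum_{\cal G}K_yAK_y,\qquad\rho_{t_{j+1}}\approx A':=\mathbb E\sum_{\cal G}UK_yAK_yU^\dagger,\tag{13}$$
where $\mathbb E$ averages over tame paths. Since $\|M^{-1}\|=\|M\|$, equations (7) and (9) give
$$\|\nabla A'\|\le C\mu^{-1}e^{\lambda s}/r_j+\ell^{-C}.$$
The claim at step $j+1$ follows from (4).

Next we replace the noise in the block by a single displacement. Measure $u$ and $b$ from the start of the block, and put
$$\xi=\xi(y,b)=\int_0^sM_u(y)^{-1}e_p\,db(u).$$
We show that, uniformly over tame paths,
$$\sum_{\cal G}\big\|UK_yAK_yU^\dagger-U_0T_\xi K_yAK_yT_\xi^\dagger U_0^\dagger\big\|_1=o(1).\tag{14}$$

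Let $U_\theta$ be the propagator for the noise $\theta b$, and let $(x_\theta,p_\theta)(u,z)$ be the corresponding classical flow. Then $\partial_\theta U_\theta=(i/\hbar)U_\theta\hat G_\theta$. By (6), $\hat G_\theta$ is the quantization of
$$G_\theta(z)=x_\theta(s,z)\,b(s)-\int_0^sp_\theta(u,z)\,b(u)\,du,$$
up to an error $O(\varepsilon\hbar^2\ell^{-C})$. Integration by parts shows that the linear part of $G_0$ at $y$ is $\omega(\xi,z)$.

The path $\theta\mapsto U_\theta T_{(1-\theta)\xi}$ joins the two unitaries in (14). Up to the same error, its generator has the symbol $G_\theta(z+(1-\theta)\xi)-\omega(\xi,z)$. After division by $\varepsilon/\mu$, this symbol meets the hypotheses of Lemma 2. By that lemma and (7), the sum in (14) is at most
$$C\frac\varepsilon\mu\Big(\frac{\ell^{1/2}}{r_j}+\ell^{-C}\Big),$$
which is $o(1)$ because $r_j\ge\mu\varepsilon$.

For a unit vector $e$, the Gaussian variable $\omega(e,\xi)=\int\omega(M_ue,e_p)\,db$ has variance at most $2Ds\sup_u|M_ue|^2$. By (R1), with probability $1-o(1)$, $\xi$ lies in a fixed rectangle with sides $\varepsilon\mu^{-2}$ and $\varepsilon\mu^{-2}e^{\lambda s}$. Round $\xi$ to a grid of spacing $\mu r_j$. The error in trace norm, summed over cells, is at most $C\mu r_j(r_j^{-1}+\ell^{-C})=o(1)$. For each cell the rounded displacement takes at most
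$$n_j\le\mu^{-C}\max\{1,\varepsilon e^{\lambda s}/r_j\}\le\mu^{-C}e^{\lambda s}\,r_{j+1}/r_j\tag{15}$$
values.

Write the first sum in (13), once normalized, as $\sum p_yA_y$ with states $A_y$. Let $H(p)$ be the Shannon entropy of the weights. We have shown that $\rho_{t_{j+1}}$ is close to a mixture, with these weights, of at most $n_j$ unitary images of each $A_y$. Therefore
$$S(\rho_{t_{j+1}})\le H(p)+\sum p_yS(A_y)+\log n_j+o(L).$$

The label $y$ costs no new entropy, because it could already be read from the state. By (6), a coherent state measurement on the ensemble $\{p_y,A_y\}$ lands within $C\ell$ of $y$ with probability $1-o(1)$. By Fano's inequality it yields information $H(p)-o(L)$ about $y$. Holevo's bound and (13) then give
$$H(p)+\sum p_yS(A_y)\le S(\rho_{t_j})+o(L).$$
So block $j$ adds at most $\log n_j+o(L)$ to the entropy.

The second moment bound in the proof of Lemma 3 gives $S(\rho_{t_0})\le\log(C\sigma_*^2/\hbar)$. The product of the bounds (15) telescopes, and $r_J\le\mu\max\{\varepsilon,\sigma_*e^{-\lambda Js}\}$. Combining this with $S\le L+O(\log L)$, we obtain
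$$S(\rho_{t_J})\le S_*(t)+C\kappa L+o(L).\tag{16}$$

We now remove the cutoff. Let $W$ be the difference between the true and the cut-off potentials. Let $\varphi(x)$ be a bounded smooth function equal to 1 on the support of $W$ and to 0 near the orbits from $\Omega$. Take a cell within $C\ell$ of $\Omega$, and let $U$ be the cut-off propagator up to any time in the block.

Then (6) gives $\|\varphi UK_y\|=O(\hbar^2\ell^{-C})$. Moments grow at most exponentially under $U$, so $\|(1+|x|)^{10\deg V}UK_y\|\le\ell^{-C}$. Hölder's inequality yields $\|WUK_y\|=O(\hbar^{9/5}\ell^{-C})$. By Duhamel's formula, the true and cut-off propagators agree on $K_y$ up to $O(\hbar^{4/5}\ell^{-C})$.

By (13) they act alike on $\rho_{t_j}$, up to $o(1)$ in trace norm. The same holds on $[0,2]$, by (8) applied to $\rho_0$. Telescoping over the blocks shows that (10) and (16) hold for the true potential.

For the kicked particle, take the times $t_j$ just before kicks. Lemma 1 is then immediate, because the preceding free flight applies Gaussian noise with covariance at least a constant times $D$. The estimates (6) hold with no cutoff. Adjust $\ell$ to divide $2\pi$, and use all cells within radius $L^3$. This suffices because orbits move only $O(L^2)$.

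The evolution carries displacements by $2\pi\mathbb Z^2$ bijectively into one another, up to phases. Let $z$ range over one fundamental domain. Summing $P_z(y_j=y+n)$ over $n\in2\pi\mathbb Z^2$ then amounts to extending the $z$ integral over translates of that domain. So $\zeta_j$ has density at most 1 on the torus, and Lemma 3 holds with the torus in place of $\Omega$. The rest is unchanged.

The theorem now follows. Take $t_J\le t$ in (10) and $t_J\ge t$ in (16). By the monotonicity of the norms and of the entropy, both bounds hold at time $t$.

With $C$ as in (10), at most $\ell^{C+1}e^{S_*}$ eigenvalues of $\rho_t$ exceed $\ell^{-C-1}e^{-S_*}$. By (10), their total weight is $o(1)$. Draw an eigenvalue $w$ with probability $w$. Then $-\log w$ is nonnegative and exceeds $S_*-C\kappa L$ with probability $1-o(1)$. Its mean is $S(\rho_t)$, which obeys (16). Markov's inequality and $\kappa\to0$ give both assertions. ∎

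The range of $D$ cannot be widened to $\alpha>2$. Purify $\rho_0$, and let $\psi$ and $\psi_0$ be its evolutions with and without noise. Itô's formula gives
$$\frac d{dt}\mathbb E\langle\psi_0|\psi\rangle=-\frac D{\hbar^2}\,\mathbb E\langle x\psi_0|x\psi\rangle.$$
For $t=O(L)$ the right side is $O(D\hbar^{-2}L^C)$. Hence $\rho_t$ is within $o(1)$ of the unitarily evolved state, and $S(\rho_t)=S(\rho_0)+o(L)$. The estimate $D_{\min}\sim\hbar^2$ of [2] is thus the true threshold exponent for the Lyapunov law, although the threshold for classical correspondence is $\hbar^{4/3}$ [10].

The theorem also fixes the transition times. For $\lambda(z)>0$, the linear regime begins and ends, up to $o(L)$, at
$$t_c=\frac{[S(\rho_0)+\log(\hbar/D)]_+}{2\lambda},\qquad t_s=t_c+\frac1\lambda\log\frac1{\sigma_*^2}.\tag{17}$$
On any interval between them whose length is a fixed multiple of $L$, the mean entropy production rate tends to $\lambda(z)$, independently of $D$. The first formula proves the two dependences observed in [2] and gives their coefficients.

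Consider a coherent state with $1\le\alpha<2$, and let $t_E=L/2\lambda$ be the Ehrenfest time. Then $t_c=(\alpha-1)t_E$ and $t_s=(\alpha+1)t_E$. Weakening the coupling delays the Lyapunov regime, but it always lasts two Ehrenfest times. For $\lambda(z)=0$ the entropy stays on its plateau.

For the double well, positivity of $\lambda$ on a set of positive area is, to our knowledge, known only numerically, and the theorem does not assume it. For the kicked particle at all sufficiently large $k$, it is the main result of the recent preprint [18]. Given that result, the linear regime occurs there for a set of centres of positive area.

Some limits of the theorem should be stated. It gives the leading order in $L$, with no rate of convergence, and so does not resolve the oscillations of the instantaneous rate seen in [2]. The linear entropy $-\log{\rm tr}\rho^2$ used there is at most $S_*+o(L)$. It equals $S_*+o(L)$ once eigenvalues of total weight $o(1)$ are removed, but we do not claim equality without that removal. Friction, the borderline $\alpha=2$ and several degrees of freedom are not treated. With several exponents, the isotropic noise inserted at $t_m$ would no longer account for all the entropy.

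Within these limits, entropy production is a quantitative test for chaos. Starting from a typical wave packet, the environment gains information at the Lyapunov rate of the packet's own orbit, and does so until the entropy reaches its maximal order $\log(1/\hbar)$.
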